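\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=28mm,vmargin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\Fh}{\mathcal{F}_h}
\newcommand{\FT}{\mathcal{F}_T}
\newcommand{\Fl}{\mathfrak{F}_{TF}}
\newcommand{\Cerr}{\mathcal{E}_h}
\newcommand{\Test}{C_c^\infty(\Omega)}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{\star}{\rightharpoonup}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A converse of the third Strang lemma and the necessity of orthogonality for two-point finite volume schemes}
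\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The third Strang lemma turns stability and consistency into convergence. In this work, we prove a converse for symmetric schemes whose discrete energy has the same trace as the continuous one: weak convergence of the solutions forces strong consistency.

We then obtain necessary and sufficient conditions for the convergence of the Two-Point Flux Approximation on polytopal meshes, in any dimension and for any bounded measurable elliptic tensor $K$. With transmissibilities based on normal distances, the scheme converges if and only if the points of the mesh can be moved so as to make it $K$-orthogonal in mean square. For Lipschitz $K$, the worst flux error is equivalent to the corresponding defect, up to $\mathcal O(h)$. A dual criterion holds for the transmissibilities used in reservoir simulation. Any wrong limit obeys a one-sided trace inequality, which is optimal for the first formula. Finally, asymptotically orthogonal meshes exist for every $K$, whereas exactly $K$-orthogonal meshes do not exist for an open set of two-material problems in dimension three.
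\medskip\\
\textbf{Key words.} Strang lemma, consistency, Finite Volume methods, Two-Point Flux Approximation, $K$-orthogonal meshes, homogenisation.
\medskip\\
\textbf{AMS subject classification.} 65N08, 65N12, 65N15, 35B27.
\end{abstract}

\section{Introduction}

The third Strang lemma of Di Pietro and Droniou \cite{DD} bounds the error of a stable scheme by its consistency error, evaluated on an interpolant of the exact solution. For Finite Volume methods, this is the consistency error of the fluxes. The simplest application is to the Two-Point Flux Approximation (TPFA) of
\[
-\Div(K\nabla u)=f\quad\mbox{in $\Omega$},\qquad u=0\quad\mbox{on $\partial\Omega$},
\]
in which the flux out of a cell $T$ through a face $F$ is $t_{TF}(u_T-u_F)$. Here $u_T$ and $u_F$ are attached to points $x_T$ and $x_F$, and $t_{TF}>0$ is a transmissibility. This scheme is stable on every mesh. Its fluxes are consistent if the mesh is \emph{$K$-orthogonal}, that is, if $c_{TF}:=x_F-x_T$ is parallel to $K_Tn_{TF}$, where $K_T$ is the mean of $K$ on $T$ and $n_{TF}$ the outer normal. The classical theory \cite{EGH,EGH24} rests on this assumption.

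The meshes on which the scheme is used are often not $K$-orthogonal, and two questions arise:
\begin{enumerate}[(i)]
\item Is orthogonality necessary for convergence, and if so in which sense?
\item Can orthogonality be achieved for a given $K$, and can one mesh serve for many tensors?
\end{enumerate}
The first question is commonly answered in the affirmative on the grounds of inconsistency and of examples; see, e.g., \cite{Aav,WP,Lie}. Inconsistent fluxes, however, do not imply divergence. A two-point scheme is a resistor network, whose limit is decided by homogenisation, and local errors may compensate each other. The answer in fact depends on the transmissibilities. Setting $d_{TF}:=c_{TF}\cdot n_{TF}$, the three usual formulas are
\begin{equation}\label{formulas}
\mbox{(N)}\ \ t_{TF}=|F|\frac{K_Tn_{TF}\cdot n_{TF}}{d_{TF}},\qquad
\mbox{(R)}\ \ t_{TF}=|F|\frac{K_Tn_{TF}\cdot c_{TF}}{|c_{TF}|^2},\qquad
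\mbox{(L)}\ \ t_{TF}=|F|\frac{|K_Tn_{TF}|}{|c_{TF}|}.
\end{equation}
They coincide on $K$-orthogonal meshes, which is where \cite{DD} uses (L). Formula (N) is based on normal distances, and (R) is the standard one in reservoir simulation \cite{Lie}. For $K=I$, they correspond respectively to the over-relaxed, minimum correction and orthogonal splittings of \cite{Jasak}. With (L), the potential can converge while the fluxes remain wrong (Example \ref{ex:L}).

\smallskip

In this work, we show that no such compensation is possible with (N) or (R). The reason is a trace identity. The effective tensor of a scheme is bounded on each side by an explicit tensor, and the gaps measure consistency errors. For (N) and (R), one of these two tensors has the correct trace on \emph{every} mesh. If the effective tensor is correct, the gap is then a non-negative matrix with zero trace, so it vanishes. Theorem \ref{th:converse} states this converse of the third Strang lemma in an abstract setting.

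Our main application is Theorem \ref{th:main}, which answers (i). For an arbitrary measurable $K$, scheme (N) converges, even weakly, if and only if $\delta_h\to0$. The number $\delta_h$ is the mean square defect of orthogonality that remains after the points have been optimally moved, the transmissibilities being unchanged. Theorem \ref{th:rate} shows that $\delta_h$ is also the rate of convergence of the fluxes, and Theorem \ref{th:R} gives the criterion for (R). The cells may have any aspect ratio and any number of faces.

Section \ref{sec:meshes} answers (ii). A mesh sequence makes (N) converge for at most a $d$-dimensional family of constant tensors, and for at most one tensor up to scaling unless its normals lie asymptotically in two complementary subspaces (Theorem \ref{th:one}). For constant $K$, the constant limits $A$ that (N) can produce are exactly those with $\tr(KA^{-1})\le d$ (Theorem \ref{th:limits}). Meshes with $\delta_h\to0$ always exist, but in dimension three the classical orthogonality assumption may be impossible to satisfy (Theorem \ref{th:exist}).

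\smallskip

The closest earlier work is that of Eymard and Gallou\"et \cite{EG}. They adapted H-convergence \cite{MT} to finite volume schemes, and showed that the limit solves an elliptic problem whose tensor is in general not the expected one. Two-sided error bounds for TPFA on orthogonal meshes are given in \cite{EGH24}, and a scheme with a non-orthogonal correction is analysed in \cite{BDR}. Our two bounds on the effective tensor are discrete versions of the Voigt--Reuss bounds \cite{JKO}. Networks have been homogenised in \cite{Vog}, and a trace bound with its equality case is known for networks of uniform wires \cite{DSW}. To our knowledge, no necessary and sufficient condition for the convergence of TPFA on general meshes was available.

Section \ref{sec:abstract} contains the abstract results, Section \ref{sec:appl} their application to two-point schemes, and Section \ref{sec:concl} a summary with the limitations of the analysis.

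\section{Abstract analysis framework}\label{sec:abstract}

\subsection{Setting}

Let $\Omega\subset\Real^d$, $d\ge2$, be a bounded polytopal Lipschitz domain. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ inner product and norm. A \emph{tensor field} is a measurable field of symmetric $d\times d$ matrices that is bounded and uniformly positive definite. Given a tensor field $A$ and $f\in L^2(\Omega)$, we denote by $u_A(f)\in H^1_0(\Omega)$ the solution of
\[
(A\nabla u,\nabla v)=(f,v)\qquad\forall v\in H^1_0(\Omega).
\]
As $f$ varies, these solutions form a dense subspace of $H^1_0(\Omega)$. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $h$ and of the functions involved.

For $h$ in a sequence tending to $0$, we are given:
\begin{itemize}
\item A finite-dimensional space $X_h$, and a Euclidean space $Z_h$ with inner product $(\cdot,\cdot)_h$ and norm $\|\cdot\|_h$.
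\item An injective linear map $D_h:X_h\to Z_h$ and a linear reconstruction $\Pi_h:X_h\to L^2(\Omega)$.
\item An interpolant of potentials $I_h:\Test\to X_h$, and a linear interpolant of fluxes $S_h:L^2(\Omega)^d\to Z_h$ such that $\|S_h\sigma\|_h\lesssim\|\sigma\|$.
\end{itemize}
We set $a_h(v,z):=(D_hv,D_hz)_h$ and $\|v\|_{X_h}:=\|D_hv\|_h$, and denote the dual norm by $\|\cdot\|_{X_h^\star}$. The scheme reads
\begin{equation}\label{scheme}
\mbox{Find $u_h\in X_h$ such that}\quad a_h(u_h,z)=(f,\Pi_hz)\qquad\forall z\in X_h.
\end{equation}
A weak gradient is defined by $\nabla_h:=S_h^*D_h$, that is, $(\sigma,\nabla_hv)=(S_h\sigma,D_hv)_h$. We make two assumptions, the first of which is in the spirit of \cite{GDM}.
\begin{enumerate}
\item[\textbf{(A1)}] \emph{Compactness.} It holds $\|\Pi_hv\|\lesssim\|v\|_{X_h}$. If $\|v_h\|_{X_h}$ is bounded then, along a subsequence, $\Pi_hv_h\to v$ and $\nabla_hv_h\wto\nabla v$ in $L^2$ for some $v\in H^1_0(\Omega)$.
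\item[\textbf{(A2)}] \emph{Energy of the interpolants.} There are symmetric matrix fields $B_h$, $C_h$, bounded in $L^\infty$, such that, for all $\sigma\in L^2(\Omega)^d$ and $\phi\in\Test$,
\[
\|S_h\sigma\|_h^2-(B_h\sigma,\sigma)\to0,\qquad
\|I_h\phi\|_{X_h}^2-(C_h\nabla\phi,\nabla\phi)\to0,\qquad \|\Pi_hI_h\phi-\phi\|\to0.
\]
\end{enumerate}
No consistency is assumed, and no tensor field has been singled out so far.

\begin{definition}[Convergence to a tensor field]
The scheme \emph{converges to} $A$ if $\Pi_hu_h\wto u_A(f)$ weakly in $L^2(\Omega)$ for every $f\in L^2(\Omega)$. It converges to $A$ \emph{with its fluxes} if, in addition, $\|D_hu_h-S_h(A\nabla u_A(f))\|_h\to0$ for every $f$.
\end{definition}

Since $\|u_h\|_{X_h}\lesssim\|f\|$, convergence to $A$ and \textbf{(A1)} imply that $\Pi_hu_h\to u_A(f)$ strongly and that $\nabla_hu_h\wto\nabla u_A(f)$.

\subsection{Consistency implies convergence}

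Given a tensor field $A$, the consistency error of $\phi\in\Test$ with respect to a representative $\phi_h\in X_h$ is the linear form
\begin{equation}\label{cerr}
\Cerr(\phi,\phi_h;z):=(A\nabla\phi,\nabla_hz)-a_h(\phi_h,z)=(S_h(A\nabla\phi)-D_h\phi_h,D_hz)_h.
\end{equation}
The next result is the lemma of \cite{DD}, in a form suited to solutions without regularity.

\begin{proposition}[Third Strang lemma]\label{prop:strang}
For $u=u_A(f)$, $\phi\in\Test$ and any sequence $\phi_h\in X_h$,
\begin{equation}\label{strang}
\limsup_{h\to0}\Big|\,\|u_h-\phi_h\|_{X_h}-\|\Cerr(\phi,\phi_h;\cdot)\|_{X_h^\star}\Big|\lesssim\|\nabla(u-\phi)\|.
\end{equation}
Assume that each $\phi\in\Test$ has representatives $\phi_h$ with $\Pi_h\phi_h\to\phi$ in $L^2(\Omega)$. If they satisfy $\|\Cerr(\phi,\phi_h;\cdot)\|_{X_h^\star}\to0$, the scheme converges to $A$. If they satisfy $\|D_h\phi_h-S_h(A\nabla\phi)\|_h\to0$, it converges to $A$ with its fluxes.
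\end{proposition}

\begin{proof}
For all $z\in X_h$,
\[
a_h(u_h-\phi_h,z)=\Cerr(\phi,\phi_h;z)+(A\nabla(u-\phi),\nabla_hz)+\big[(f,\Pi_hz)-(A\nabla u,\nabla_hz)\big].
\]
The dual norm of the left-hand side is $\|u_h-\phi_h\|_{X_h}$. By \textbf{(A1)} and the equation for $u$, the bracket tends to $0$ along any bounded sequence $z=z_h$, so its dual norm tends to $0$. This gives \eqref{strang}. Under the first assumption, we infer $\limsup\|\Pi_hu_h-u\|\lesssim\|\nabla(u-\phi)\|$. The second assumption implies the first by \eqref{cerr}, and gives the same bound on $\limsup\|D_hu_h-S_h(A\nabla u)\|_h$. We conclude by letting $\phi\to u$ in $H_0^1(\Omega)$.
\end{proof}

\subsection{Convergence implies consistency}

\begin{definition}[Calibrated scheme]
Let $K$ and $G$ be tensor fields. The scheme is \emph{flux calibrated} for $K$ with weight $G$ if every weak-$\star$ limit point $B$ of $(B_h)$ satisfies $\tr(GB)=\tr(GK^{-1})$ a.e. It is \emph{gradient calibrated} for $K$ with weight $G$ if every weak-$\star$ limit point $C$ of $(C_h)$ satisfies $\tr(GC)=\tr(GK)$ a.e.
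\end{definition}

\begin{theorem}[Converse of the third Strang lemma]\label{th:converse}
Assume \textbf{(A1)}--\textbf{(A2)}, and that the scheme converges to a tensor field $A$.
\begin{enumerate}[(a)]
\item If the scheme is flux calibrated, then $\tr(GA^{-1})\le\tr(GK^{-1})$ a.e. If moreover $A=K$, then $B_h\wsto K^{-1}$ and the scheme converges with its fluxes.
\item If the scheme is gradient calibrated, then $\tr(GA)\le\tr(GK)$ a.e. If moreover $A=K$, then $C_h\wsto K$ and $\|\Cerr(\phi,I_h\phi;\cdot)\|_{X_h^\star}\to0$ for all $\phi\in\Test$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extract any subsequence along which $B_h\wsto B$ and $C_h\wsto C$, and let $u=u_A(f)$.
\medskip\\
(i) \emph{Two identities.} The scheme gives $\|u_h\|_{X_h}^2=(f,\Pi_hu_h)\to(A\nabla u,\nabla u)$. The two cross terms satisfy
\begin{align*}
(S_h(A\nabla u),D_hu_h)_h&=(A\nabla u,\nabla_hu_h)\to(A\nabla u,\nabla u),\\
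a_h(u_h,I_h\phi)&=(f,\Pi_hI_h\phi)\to(A\nabla u,\nabla\phi).
\end{align*}
Expanding the squares and using \textbf{(A2)}, we obtain
\begin{align}
\lim\|D_hu_h-S_h(A\nabla u)\|_h^2&=((ABA-A)\nabla u,\nabla u),\label{id1}\\
\lim\|u_h-I_h\phi\|_{X_h}^2&=(A\nabla(u-\phi),\nabla(u-\phi))+((C-A)\nabla\phi,\nabla\phi).\label{id2}
\end{align}
(ii) \emph{Pointwise bounds.} Let $f$ vary so that $u\to\phi$ in $H^1_0(\Omega)$. The two identities show that $(M\nabla\phi,\nabla\phi)\ge0$ for all $\phi\in\Test$, both for $M=ABA-A$ and for $M=C-A$. Take $\phi=m^{-1}\chi\sin(m\,\xi\cdot x)$ with $\chi\in\Test$ and $\xi\neq0$, and let $m\to\infty$. By the Riemann--Lebesgue lemma, $\int_\Omega\chi^2M\xi\cdot\xi\ge0$. Hence $M\ge0$ a.e., that is,
\[
A^{-1}\le B\quad\mbox{and}\quad A\le C\qquad\mbox{a.e.\ in $\Omega$.}
\]
(iii) \emph{Conclusion.} Taking traces against $G$ gives the inequalities in (a) and (b). Assume now that $A=K$. In case (a), the matrix $B-K^{-1}$ is non-negative and $\tr(G(B-K^{-1}))=0$, so $B=K^{-1}$. Every limit point of $(B_h)$ is thus $K^{-1}$, and \eqref{id1} gives the convergence of the fluxes. In case (b), we get $C=K$ in the same way. Then \eqref{id2} and \eqref{strang} yield $\limsup\|\Cerr(\phi,I_h\phi;\cdot)\|_{X_h^\star}\lesssim\|\nabla(u-\phi)\|$. The left-hand side does not depend on $f$, and the right-hand side can be made arbitrarily small.
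\end{proof}

\subsection{Comments}

A convergent scheme is always consistent for \emph{some} representative, since one can use its own solution. Theorem \ref{th:converse} says more: consistency holds for the explicit interpolants $S_h$ or $I_h$, which were fixed beforehand. Calibration is only one scalar condition at each point, whereas $B_h$ and $C_h$ have $d(d+1)/2$ entries.

The sources $f$ for which $\Pi_hu_h\wto u_K(f)$ form a closed subspace of $L^2(\Omega)$, because the solution operators are uniformly bounded. A scheme that does not converge to $K$ therefore fails for an open and dense set of sources.

\section{Applications}\label{sec:appl}

\subsection{Setting}

A mesh consists of a finite set $\Th$ of disjoint open polytopes of diameter at most $h$, whose closures cover $\overline\Omega$, and a finite set $\Fh$ of hyperplanar faces. Each face separates two cells or lies on $\partial\Omega$, and $\FT$ is the set of faces of $T$. Each cell $T$ is star-shaped with respect to a point $x_T$. Each face $F$ carries a point $x_F$ of its hyperplane, and $x_F\in\overline F$ if $F\subset\partial\Omega$. These points are part of the mesh. Our only regularity assumption is that, for some $\theta$ independent of $h$,
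\begin{equation}\label{theta}
0<d_{TF}\quad\mbox{and}\quad|c_{TF}|\le\theta\,d_{TF}\qquad\forall T\in\Th,\ \forall F\in\FT.
\end{equation}
In other words, the angle between $c_{TF}$ and $n_{TF}$ stays away from $\pi/2$. This holds for all $K$-orthogonal meshes, and whenever $x_F\in F$ and $\operatorname{diam}T\le\theta d_{TF}$.

We fix a tensor field $K$. The field $K_h$ equal to $K_T$ on each $T$ converges to $K$ in $L^2$. The transmissibilities are assumed to satisfy
\begin{equation}\label{tbound}
|F|/d_{TF}\lesssim t_{TF}\lesssim|F|/d_{TF}.
\end{equation}
This is automatic for (N) and (L). For (R), it means that $K_Tn_{TF}\cdot c_{TF}\gtrsim|c_{TF}|$, which we assume whenever (R) is considered. Hidden constants may depend on $\Omega$, $\theta$, the bounds of the tensor fields and those in \eqref{tbound}. The symbol $\sum_{T,F}$ stands for the sum over $T\in\Th$ and $F\in\FT$, and $(a\otimes b)_{ij}:=a_ib_j$. We fix a ball $U$ that contains $\overline\Omega$ and all the points $x_F$.

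Let $X_h$ be the space of families $v=((v_T)_{T\in\Th},(v_F)_{F\in\Fh})$ with $v_F=0$ on boundary faces. Let $Z_h$ be the space of families $(g_{TF})$, with $(g,g')_h:=\sum_{T,F}t_{TF}g_{TF}g'_{TF}$. Denoting by $\sigma_T$ the mean of $\sigma$ on $T$, we set
\[
(D_hv)_{TF}:=v_F-v_T,\quad(\Pi_hv)_{|T}:=v_T,\quad I_h\phi:=((\phi(x_T)),(\phi(x_F))),\quad(S_h\sigma)_{TF}:=\frac{|F|\,\sigma_T\cdot n_{TF}}{t_{TF}}.
\]
These definitions are also used for non-zero boundary values, and componentwise for vectors. With $\Fl(v):=t_{TF}(v_T-v_F)$, problem \eqref{scheme} is the TPFA scheme:
\[
\Fl(u_h)+\mathfrak F_{T'F}(u_h)=0\quad\mbox{if $F$ separates $T$ and $T'$},\qquad\sum_{F\in\FT}\Fl(u_h)=\int_Tf\quad\forall T\in\Th.
\]
Convergence of the fluxes means, with $u=u_K(f)$, that
\begin{equation}\label{fluxconv}
\sum_{T,F}\frac{d_{TF}}{|F|}\Big[\Fl(u_h)+|F|\,(K\nabla u)_T\cdot n_{TF}\Big]^2\to0.
\end{equation}
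We define piecewise constant matrix fields $B_h$, $C_h$, $N_h$ by their values in each cell:
\[
B_T:=\sum_{F\in\FT}\frac{|F|^2}{|T|\,t_{TF}}n_{TF}\otimes n_{TF},\quad
C_T:=\sum_{F\in\FT}\frac{t_{TF}}{|T|}c_{TF}\otimes c_{TF},\quad
N_T:=\sum_{F\in\FT}\frac{|F|}{|T|}c_{TF}\otimes n_{TF}.
\]

The divergence theorem applied to $\varphi\,(x-x_T)$ gives
\begin{equation}\label{star}
\sum_{F\in\FT}d_{TF}\int_F\varphi=\int_T\big(d\,\varphi+(x-x_T)\cdot\nabla\varphi\big).
\end{equation}
Taking $\varphi=1$, and then $\varphi=|\sigma|^2$ for $\sigma$ with components in $H^1(\Omega)$, we get
\begin{equation}\label{geom}
\sum_{F\in\FT}|F|d_{TF}=d|T|,\qquad\sum_{F\in\FT}t_{TF}|c_{TF}|^2\lesssim|T|,\qquad\sum_{T,F}d_{TF}\int_F|\sigma|^2\lesssim\|\sigma\|^2+h^2\|\nabla\sigma\|^2.
\end{equation}
In particular, $B_h$, $C_h$ and $N_h$ are bounded.

For a Lipschitz function $\psi$ and $z\in X_h$, let $\psi z\in X_h$ be the entrywise product of $I_h\psi$ and $z$. Then
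\begin{equation}\label{product}
(D_h(\psi z))_{TF}=\psi(x_T)(D_hz)_{TF}+\big(\psi(x_F)-\psi(x_T)\big)z_F.
\end{equation}
Writing $z_F=z_T+(D_hz)_{TF}$ and using \eqref{geom}, we see that the last term has $Z_h$-norm
\begin{equation}\label{product2}
\lesssim\|\nabla\psi\|_{L^\infty(U)}\big(\|\Pi_hz\|+h\|z\|_{X_h}\big).
\end{equation}

\begin{lemma}[Two-point schemes fit the framework]\label{lem:fit}
Under \eqref{theta} and \eqref{tbound}, assumptions \textbf{(A1)}--\textbf{(A2)} hold and $N_h\wsto I$. Scheme (N) is flux calibrated for $K$ with weight $K$. Scheme (R) is gradient calibrated for $K$ with weight $I$.
\end{lemma}

\begin{proof}
(i) \emph{Assumption} \textbf{(A2)}. We have
\begin{equation}\label{SS}
(S_h^*S_h\sigma)_{|T}=B_T\sigma_T,
\end{equation}
and the cell means of $\sigma$ converge to $\sigma$ in $L^2$. This shows that $S_h$ is uniformly bounded and gives the first limit. The second follows from $(D_hI_h\phi)_{TF}=c_{TF}\cdot\nabla\phi(x_T)+\mathcal O(h|c_{TF}|)$ and \eqref{geom}. The third is clear.
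\medskip\\
(ii) \emph{Assumption} \textbf{(A1)}. For $\sigma\in H^1(\Omega)^d$, let $(\widehat S_h\sigma)_{TF}:=t_{TF}^{-1}\int_F\sigma\cdot n_{TF}$. Exact fluxes are conservative, so that, using \eqref{geom} for the inequality,
\begin{equation}\label{ibp}
(\widehat S_h\sigma,D_hv)_h=-(\Div\sigma,\Pi_hv)\quad\forall v\in X_h,\qquad\|\widehat S_h\sigma\|_h\lesssim\|\sigma\|+h\|\nabla\sigma\|.
\end{equation}
For $\psi\in L^2(\Omega)$ extended by $0$, solve $-\Delta\Phi=\psi$ in $H^1_0(U)$ and set $\sigma_\psi:=\nabla\Phi$. The map $\psi\mapsto\sigma_\psi$ is linear and continuous from $L^2(\Omega)$ to $H^1(\Omega)^d$, and \eqref{ibp} gives
\begin{equation}\label{poincare}
|(\psi,\Pi_hv)|\lesssim\big(\|\sigma_\psi\|+h\|\psi\|\big)\|v\|_{X_h}.
\end{equation}
Hence $\|\Pi_hv\|\lesssim\|v\|_{X_h}$, which also shows that $D_h$ is injective.

Let $\|v_h\|_{X_h}$ be bounded. Along a subsequence, $\Pi_hv_h\wto v$ and $\nabla_hv_h\wto\xi$. For $\sigma\in C^\infty(\Real^d)^d$, we have $\|\widehat S_h\sigma-S_h\sigma\|_h=\mathcal O(h)$, so \eqref{ibp} gives $(\sigma,\xi)=-(\Div\sigma,v)$. Thus the extension of $v$ by $0$ lies in $H^1(\Real^d)$, so that $v\in H^1_0(\Omega)$ and $\xi=\nabla v$. Finally, $\psi_h:=\Pi_hv_h-v\wto0$, so $\|\sigma_{\psi_h}\|\to0$ by Rellich's theorem. By \eqref{poincare}, $\|\psi_h\|^2=(\psi_h,\Pi_hv_h)-(\psi_h,v)\to0$.
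\medskip\\
(iii) \emph{Calibration.} Denote by $x_i$ the $i$-th coordinate function. The $i$-th row of $N_h$ is $\nabla_hI_hx_i$. Given a compact set $\omega\subset\Omega$, take $\phi\in\Test$ equal to $x_i$ near $\omega$. By \textbf{(A1)}--\textbf{(A2)}, $\nabla_hI_h\phi\wto\nabla\phi$. Hence $N_h\wto I$ on $\omega$, and $N_h\wsto I$ since $N_h$ is bounded. Now
\[
\tr(K_TB_T)=\sum_{F\in\FT}\frac{|F|d_{TF}}{|T|}=d\quad\mbox{for (N)},\qquad\tr C_T=\tr(K_TN_T)\quad\mbox{for (R)}.
\]
Since $K_h\to K$ strongly, we can pass to the limit in both identities.
\end{proof}

\subsection{Transmissibilities based on normal distances}

In this section, we consider formula (N). Let
\[
\ell_{TF}:=\frac{d_{TF}}{K_Tn_{TF}\cdot n_{TF}}K_Tn_{TF},
\]
so that $x_T+\ell_{TF}$ is the projection of $x_T$ on the hyperplane of $F$ along $K_Tn_{TF}$. We have $|\ell_{TF}|\lesssim d_{TF}$, and the $i$-th component of $\ell$ is $\ell^i=S_h(Ke_i)$. The mesh is $K$-orthogonal exactly when $x_F-x_T=\ell_{TF}$ for all $T$ and $F\in\FT$.

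\begin{definition}[Orthogonality defect]
The orthogonality defect of the mesh is
\begin{equation}\label{delta}
\delta_h:=\min_y\Big(\sum_{T,F}t_{TF}\,|y_F-y_T-\ell_{TF}|^2\Big)^{\frac12},
\end{equation}
where the minimum is taken over all families of points $y_T,y_F\in\Real^d$ such that $y_F=x_F$ on boundary faces.
\end{definition}

As $t_{TF}d_{TF}^2$ is comparable to the volume of the pyramid with apex $x_T$ and base $F$, the defect is a dimensionless error measured in $L^2(\Omega)$. The choice $y=I_hx$, that is, $y_T=x_T$ and $y_F=x_F$, shows that $\delta_h\lesssim1$.

\subsubsection{Necessary and sufficient condition for convergence}

\begin{theorem}[Convergence is equivalent to asymptotic orthogonality]\label{th:main}
Let $K$ be any tensor field, and consider scheme (N) on a sequence of meshes satisfying \eqref{theta}. The following statements are equivalent:
\begin{enumerate}[(a)]
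\item For every $f\in L^2(\Omega)$, $\Pi_hu_h\wto u_K(f)$ weakly in $L^2(\Omega)$.
\item For every $f\in L^2(\Omega)$, $\Pi_hu_h\to u_K(f)$ in $L^2(\Omega)$ and the fluxes converge in the sense of \eqref{fluxconv}.
\item $\delta_h\to0$.
\end{enumerate}
They imply that $B_h\wsto K^{-1}$. More generally, if the scheme converges to a tensor field $A$, then $\tr(KA^{-1})\le d$ a.e.
\end{theorem}

\begin{remark}[The points must be allowed to move]
Take $K=I$ and a square grid, and shift the cell points of every other row horizontally by a quarter of a cell. No choice of face points makes this mesh orthogonal, and the angles do not improve under refinement. Yet taking the cell centres for $y_T$ leaves a defect only at the boundary. Hence $\delta_h=\mathcal O(h^{1/2})$ and the scheme converges.
\end{remark}

\begin{remark}[Explicit tests]
The condition $B_h\wsto K^{-1}$ can be checked without solving any system. It shows, for example, that a grid of identical parallelograms whose normals satisfy $Kn_1\cdot n_2\ne0$ fails for every choice of points. Another test uses closed chains of cells $T_0,\ldots,T_m=T_0$ separated by faces $F_1,\ldots,F_m$. The increments of $y$ sum to zero along such a chain. The vector $\sum_j(\ell_{T_{j-1}F_j}-\ell_{T_jF_j})$ is therefore a sum of defects, whatever $y$ is, and yields a lower bound on $\delta_h$.
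\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:fit} and Theorem \ref{th:converse}(a), statements (a) and (b) are equivalent, and the last two assertions hold. It remains to prove that (b) and (c) are equivalent.
\medskip\\
(i) \emph{(b) implies (c).} Fix $i$ and $\eta\in\Test$ with $0\le\eta\le1$. Take $\phi\in\Test$ equal to $x_i$ near the support of $\eta$. Approximating $\phi$ in $H^1_0(\Omega)$ by solutions $u_K(f)$, and using (b) and a diagonal argument, we find $\phi_h\in X_h$ such that
\[
\|\Pi_h\phi_h-\phi\|+\|D_h\phi_h-S_h(K\nabla\phi)\|_h\to0.
\]
Then $z:=\phi_h-I_h\phi$ is bounded in $X_h$ and $\Pi_hz\to0$. Set $y^i:=I_hx_i+\eta z$, which has the required boundary values. For small $h$, on the cells where $\eta(x_T)\ne0$ we have $S_h(K\nabla\phi)=\ell^i$ and $D_hI_h\phi=c^i$. By \eqref{product}--\eqref{product2},
\[
(D_hy^i-\ell^i)_{TF}=(1-\eta(x_T))(c^i_{TF}-\ell^i_{TF})+g_{TF}\qquad\mbox{with }\|g\|_h\to0.
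\]
Doing this for each $i$ and using \eqref{geom}, we obtain $\limsup\delta_h\lesssim\|1-\eta\|$, with a constant independent of $\eta$. The right-hand side is arbitrarily small.
\medskip\\
(ii) \emph{Under (c), the optimal points move little.} Let $y$ realise the minimum in \eqref{delta} and set $w_h:=y-I_hx\in X_h^d$. Then $\|w_h\|_{X_h}\le\delta_h+\|\ell-c\|_h\lesssim1$. Along a subsequence, $B_h\wsto B$, $\Pi_hw_h\to w$ and $\nabla_hw_h\wto\nabla w$ with $w\in H^1_0(\Omega)^d$. As $\delta_h\to0$, \eqref{SS} gives
\[
\nabla_hy^i=S_h^*\ell^i+o(1)=B_hK_he_i+o(1)\wto BKe_i,
\]
while $\nabla_hI_hx_i\wto e_i$ by Lemma \ref{lem:fit}. The Jacobian matrix $J:=(\partial_jw^i)_{ij}$ is thus $KB-I$. It is similar to the symmetric matrix $M:=K^{1/2}BK^{1/2}-I$, and its trace is zero by calibration. Since $w\in H^1_0(\Omega)^d$, integrating by parts twice gives
\[
\int_\Omega|M|^2=\int_\Omega\tr(J^2)=\int_\Omega(\Div w)^2=0.
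\]
Hence $J=0$ and $w=0$, and $\Pi_hw_h\to0$ along the whole sequence.
\medskip\\
(iii) \emph{(c) implies (b).} For $\phi\in C^2(\overline U)$, we use the corrected interpolant
\begin{equation}\label{corrected}
\phi_h:=I_h\phi+\sum_{i=1}^d(\partial_i\phi)\,w_h^i,
\end{equation}
which has the same boundary values as $I_h\phi$. By a Taylor expansion and \eqref{product}--\eqref{product2}, $D_h\phi_h$ differs from the family $\nabla\phi(x_T)\cdot(y_F-y_T)$ by a term of norm $\lesssim(h+\|\Pi_hw_h\|)\|\phi\|_{C^2(\overline U)}$. Let $\sigma_h$ be equal to $K_T\nabla\phi(x_T)$ on each $T$, so that $(S_h\sigma_h)_{TF}=\nabla\phi(x_T)\cdot\ell_{TF}$. We infer that, with or without (c),
\begin{equation}\label{key}
\|D_h\phi_h-S_h\sigma_h\|_h\lesssim\big(\delta_h+h+\|\Pi_hw_h\|\big)\|\phi\|_{C^2(\overline U)}.
\end{equation}
Take $\phi\in\Test$. Under (c), the right-hand side tends to $0$ and $\Pi_h\phi_h\to\phi$, by Step (ii). Since $\sigma_h\to K\nabla\phi$ in $L^2$, Proposition \ref{prop:strang} gives (b).
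\end{proof}

\begin{example}[Failure of the converse for formula (L)]\label{ex:L}
Take $K=I$ and a grid of squares of side $\varepsilon$ on the unit square, with cell points at the centres. Replace each interior vertical side by two segments, by moving its midpoint $\varepsilon/4$ to the right. Place the two face points symmetrically on these segments, and the other face points at the midpoints. With (L), the total transmissibility between horizontal neighbours is $\sqrt5/2>1$ when the face points are at the tip, and $\sqrt{5/8}<1$ when they are at the other ends. For some intermediate position it equals $1$. The matrix is then that of the five-point scheme, and the potential converges. However, for $u=x_2$ the numerical fluxes through the slanted faces vanish, while the exact ones are $\pm\varepsilon/4$. Calibration therefore cannot be dropped.
\end{example}

\subsubsection{Sharp rate of convergence}

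Assume now that $K$ is the restriction of a Lipschitz tensor field on $\overline U$, and let hidden constants also depend on its Lipschitz constant. For $u\in C^2(\overline U)$, let $u_h\in I_hu+X_h$ solve the scheme with source $-\Div(K\nabla u)$ and boundary values $u(x_F)$. Its flux error is
\[
e_h(u):=\Big(\sum_{T,F}\frac1{t_{TF}}\Big[\Fl(u_h)+\int_FK\nabla u\cdot n_{TF}\Big]^2\Big)^{\frac12}.
\]

\begin{theorem}[Two-sided error estimate]\label{th:rate}
For all $u\in C^2(\overline U)$,
\begin{equation}\label{upper}
\|\Pi_hu_h-u\|+e_h(u)\lesssim(\delta_h+h)\|u\|_{C^2(\overline U)}.
\end{equation}
Conversely, $\big|\delta_h-(\sum_{i=1}^de_h(x_i)^2)^{1/2}\big|\lesssim h$, and this difference is zero if $K$ is constant.
\end{theorem}

\begin{proof}
By \eqref{ibp}, $D_hu_h$ is the orthogonal projection of $\widehat S_h(K\nabla u)$ on the affine space $D_h(I_hu+X_h)$, and $e_h(u)$ is the distance between them. On the other hand, $\delta_h^2$ is the sum over $i$ of the squared distances from $\ell^i$ to $D_h(I_hx_i+X_h)$. The second assertion follows, since $\|\widehat S_h(Ke_i)-\ell^i\|_h\lesssim h$, and this norm is zero for constant $K$. We turn to \eqref{upper}, with $y$ and $w_h$ as in the previous proof.
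\medskip\\
(i) \emph{A dual problem.} Let $\psi\in L^2(\Omega)^d$ be extended by $0$. Let $\Phi\in H^1_0(U)^d$ solve $-\Div(K^{-1}JK)=\psi$, where $J:=(\partial_j\Phi_i)_{ij}$ and the divergence acts on rows. This system is elliptic in the sense of Legendre, because $(K^{-1}JK):J=|K^{-1/2}JK^{1/2}|^2$, and its coefficients are Lipschitz. Interior $H^2$ regularity \cite[Chapter 4]{GM} gives $\|J\|_{H^1(\Omega)}\lesssim\|\psi\|$. Set $p:=\tr J$ and $\Sigma:=K^{-1}JK-J^{\mathsf T}+pI$. Since $\Div J^{\mathsf T}=\nabla p$, we have
\[
-\Div\Sigma=\psi,\qquad\tr\Sigma=d\,p,\qquad K\nu\cdot\Sigma\nu=p\,K\nu\cdot\nu\quad\forall\nu\in\Real^d.
\]
The last identity and $|K-K_T|\lesssim h$ show that $\ell_{TF}\cdot\Sigma n_{TF}=d_{TF}(p+\mathcal O(h|J|))$ on $F$.
\medskip\\
(ii) \emph{Displacement of the points.} Discrete and continuous integrations by parts give
\begin{align*}
\sum_{T,F}(y_F-y_T)\cdot\int_F\Sigma n_{TF}&=(\Pi_hy,\psi)+\sum_{F\subset\partial\Omega}\int_Fx_F\cdot\Sigma n,\\
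d\int_\Omega p&=(x,\psi)+\int_{\partial\Omega}x\cdot\Sigma n.
\end{align*}
Subtracting, we obtain
\begin{align*}
(\Pi_hy-x,\psi)={}&\sum_{T,F}(y_F-y_T-\ell_{TF})\cdot\int_F\Sigma n_{TF}+\Big[\sum_{T,F}\int_F\ell_{TF}\cdot\Sigma n_{TF}-d\int_\Omega p\Big]\\
&+\sum_{F\subset\partial\Omega}\int_F(x-x_F)\cdot\Sigma n.
\end{align*}
The first term is $\lesssim\delta_h\|\psi\|$ by the Cauchy--Schwarz inequality and \eqref{geom}. The second is $\lesssim h\|\psi\|$ by Step (i), \eqref{star} with $\varphi=p$, and \eqref{geom}. The third is $\lesssim h\|\psi\|$ by the trace theorem in $\Omega$. As $\psi$ is arbitrary, $\|\Pi_hw_h\|\le\|\Pi_hy-x\|+\|x-\Pi_hI_hx\|\lesssim\delta_h+h$.
\medskip\\
(iii) \emph{Conclusion.} Define $\phi_h\in I_hu+X_h$ by \eqref{corrected} with $\phi=u$. By \eqref{key}, Step (ii) and the Lipschitz continuity of $K\nabla u$,
\[
\|D_h\phi_h-\widehat S_h(K\nabla u)\|_h+\|\Pi_h\phi_h-u\|\lesssim(\delta_h+h)\|u\|_{C^2(\overline U)}.
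\]
By the projection property, the first term on the left bounds both $e_h(u)$ and $\|u_h-\phi_h\|_{X_h}$. The Poincar\'e inequality in \textbf{(A1)} completes the proof.
\end{proof}

\begin{remark}[One number decides convergence]
Let $K=I$. For any admissible $y$ we have $\sum_{T,F}|F|(y_F-y_T)\cdot n_{TF}=d|\Omega|$. Expanding the square in \eqref{delta} gives
\[
\min_y\sum_{T,F}t_{TF}|y_F-y_T|^2=d|\Omega|+\delta_h^2.
\]
The left-hand side is the total energy of the discrete solutions with boundary data $x_1,\ldots,x_d$, and $d|\Omega|$ is the exact value. On every mesh, the excess energy is therefore exactly the squared flux error.
\end{remark}

\subsection{Transmissibilities of reservoir simulation}

We now consider formula (R). The vector $t_{TF}c_{TF}$ is then the orthogonal projection of $|F|K_Tn_{TF}$ on $c_{TF}$, and the part that the scheme discards is
\[
r_{TF}:=|F|K_Tn_{TF}-t_{TF}c_{TF}.
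\]
It vanishes exactly on $K$-orthogonal meshes. A family of vectors $(b_{TF})$ is called \emph{solenoidal} if $b_{TF}+b_{T'F}=0$ on each interior face and $\sum_{F\in\FT}b_{TF}=0$ in each cell. We set
\[
\zeta_h:=\min_{b\ \mathrm{solenoidal}}\Big(\sum_{T,F}t_{TF}^{-1}\,|r_{TF}-b_{TF}|^2\Big)^{\frac12}.
\]
This defect is dual to $\delta_h$. Orthogonality is restored by correcting the vectors $|F|K_Tn_{TF}$, instead of moving the points.

\begin{theorem}[Convergence of the reservoir scheme]\label{th:R}
Let $K$ be any tensor field, and consider scheme (R) under \eqref{theta} and \eqref{tbound}. The following statements are equivalent:
\begin{enumerate}[(a)]
\item The scheme converges to $K$.
\item The scheme is consistent for the nodal interpolant: with $A=K$ in \eqref{cerr}, it holds $\|\Cerr(\phi,I_h\phi;\cdot)\|_{X_h^\star}\to0$ for all $\phi\in\Test$.
\item $\zeta_h\to0$ and $C_h\wsto K$.
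\end{enumerate}
More generally, if the scheme converges to a tensor field $A$, then $\tr A\le\tr K$ a.e.
\end{theorem}

\begin{proof}
Proposition \ref{prop:strang} and Theorem \ref{th:converse}(b) give the last assertion and the equivalence of (a) and (b). They also show that (b) implies $C_h\wsto K$. We can thus assume that $C_h\wsto K$, and prove that (b) is equivalent to $\zeta_h\to0$.

Set
\[
R^i_h(\psi;z):=\sum_{T,F}\psi(x_T)\,r^i_{TF}\,(z_F-z_T).
\]
A family $b$ is solenoidal if and only if each $(b^i_{TF}/t_{TF})$ is orthogonal to $D_hX_h$. Hence $\zeta_h^2=\sum_i\|R_h^i(1;\cdot)\|_{X_h^\star}^2$. Below, $o(1)$ is uniform over $\|z\|_{X_h}\le1$. A Taylor expansion and $K_h\to K$ give
\begin{equation}\label{R1}
\Cerr(\phi,I_h\phi;z)=\sum_iR^i_h(\partial_i\phi;z)+o(1).
\end{equation}
Let $Q_h:=K_hN_h^{\mathsf T}-C_h$, whose value in $T$ is $|T|^{-1}\sum_Fr_{TF}\otimes c_{TF}$. By Lemma \ref{lem:fit}, $Q_h\wsto0$. For $\psi\in\Test$, \eqref{product} and $|r_{TF}|\lesssim|F|$ give
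\begin{equation}\label{R2}
R_h^i(1;\psi z)-R_h^i(\psi;z)=\int_\Omega(Q_h\nabla\psi)_i\,\Pi_hz+\mathcal O(h)=o(1),
\end{equation}
where the last step uses the compactness in \textbf{(A1)}.

If $\zeta_h\to0$, then \eqref{R1} and \eqref{R2} with $\psi=\partial_i\phi$ give (b), because $\psi z$ is bounded in $X_h$. Conversely, assume (b), and take $\eta$ and $\phi$ as in Step (i) of the proof of Theorem \ref{th:main}. For small $h$, we have $R_h^i(1;\eta z)=\Cerr(\phi,I_h\phi;\eta z)=o(1)$. By \eqref{R2}, $R^i_h(1;z)=R^i_h(1-\eta;z)+o(1)$. Hence $\limsup\zeta_h\lesssim\|1-\eta\|$, which is arbitrarily small.
\end{proof}

\subsection{Meshes and tensors}\label{sec:meshes}

\subsubsection{Tensors served by a given mesh}

Fix a mesh sequence satisfying \eqref{theta}, points included. Let $\mathcal K_{\rm N}$ be the set of constant tensors $K$ such that scheme (N), built from $K$, converges to $K$. Define $\mathcal K_{\rm R}$ in the same way. Let $\mu_h$ be the measure on the unit sphere that gives the mass $|F|d_{TF}/|\Omega|$ to each $n_{TF}$. Its total mass is $d$, and we denote by $\mu$ a weak limit point of $(\mu_h)$.

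\begin{theorem}[No mesh serves all tensors]\label{th:one}
In the space of symmetric matrices, $\mathcal K_{\rm N}$ lies in a linear subspace of dimension at most $d$, and $\mathcal K_{\rm R}$ lies in a proper linear subspace. Unless $\mu$ is supported in the union of two complementary proper subspaces of $\Real^d$, all the elements of $\mathcal K_{\rm N}$ are proportional.
\end{theorem}

\begin{remark}[Optimality and relation to robust statistics]
Cartesian grids serve all diagonal tensors, so the dimension $d$ is attained. Equation \eqref{tyler} below is the one that defines Tyler's estimator of scatter, whose uniqueness up to scaling is classical \cite{Tyler}.
\end{remark}

\begin{proof}
(i) \emph{Formula (N).} For $K\in\mathcal K_{\rm N}$, integrating $B_h\wsto K^{-1}$ over $\Omega$ gives
\begin{equation}\label{tyler}
\int\frac{n\otimes n}{Kn\cdot n}\,d\mu(n)=K^{-1}.
\end{equation}
Let $K'$ be another element of $\mathcal K_{\rm N}$, and write $k:=Kn\cdot n$ and $k':=K'n\cdot n$. Expanding the square and using \eqref{tyler} for $K'$ and for $K$, we get
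\begin{align*}
\int\frac1{k'}\Big|K^{-1/2}\Big(K'n-\frac{k'}kKn\Big)\Big|^2d\mu&=\int\Big(\frac{K'K^{-1}K'n\cdot n}{k'}-\frac{K'n\cdot n}{k}\Big)d\mu\\
&=\tr(K'K^{-1})-\tr(K'K^{-1})=0.
\end{align*}
Every $n$ in the support of $\mu$ is thus an eigenvector of $K^{-1}K'$. By \eqref{tyler}, this support contains a basis $n_1,\ldots,n_d$. For fixed $K$, the conditions $K'n_i\in\Real Kn_i$ confine $K'$ to a space of dimension at most $d$. If $K'$ is not proportional to $K$, the diagonalisable matrix $K^{-1}K'$ has at least two eigenspaces, and their union lies in two complementary proper subspaces.
\medskip\\
(ii) \emph{Formula (R).} The mean of $C_h$ over $\Omega$ is $L_h(K)$, where
\[
L_h(K):=\frac1{|\Omega|}\sum_{T,F}|F|\,\frac{Kn_{TF}\cdot c_{TF}}{|c_{TF}|^2}\,c_{TF}\otimes c_{TF}.
\]
The $L_h$ are uniformly bounded linear maps on the space of symmetric matrices. Each is a sum of rank-one maps, and its trace is $|\Omega|^{-1}\sum_{T,F}|F|d_{TF}=d$. A limit point $L$ therefore has trace $d<d(d+1)/2$, and is not the identity. By Theorem \ref{th:R}, $\mathcal K_{\rm R}$ lies in the kernel of $L-\mathrm{Id}$.
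\end{proof}

\subsubsection{The possible limits}

The following construction is used twice. A cell is called \emph{regular of shape $E$} if it is a translate of $\varepsilon E(0,1)^d$ for some $\varepsilon>0$, its faces are its $2d$ facets, and its points $x_T$, $x_F$ are the centres.

\begin{lemma}[Patched lattices]\label{lem:patch}
Let $\mathcal P$ be a conforming triangulation of $\Omega$ whose simplices have a diameter to inradius ratio at most $\rho$. For $P\in\mathcal P$, let $E_P$ be a matrix with $|E_P|,|E_P^{-1}|\le\rho$. Then there is a sequence of meshes of convex cells, each cell lying in one simplex, that satisfies \eqref{theta} with $\theta$ depending only on $\rho$ and $d$. Apart from cells of total measure tending to $0$, the cells in $P$ are regular of shape $E_P$.
\end{lemma}

\begin{proof}
In $\widehat P:=E_P^{-1}P$, keep the points of $\varepsilon\mathbb Z^d$ at distance at least $\varepsilon$ from $\partial\widehat P$. Moving a point of $\widehat P$ towards the incentre shows that, for small $\varepsilon$, it lies within $C\varepsilon$ of a retained point, with $C=C(\rho,d)$. The Voronoi cell in $\widehat P$ of a retained point is thus convex, contains the ball of radius $\varepsilon/2$ around that point, and lies in the ball of radius $C\varepsilon$. Outside a layer of width $\mathcal O(\varepsilon)$ along $\partial\widehat P$, these cells are cubes.

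Map the cells and their generators back by $E_P$. Take as faces the $(d-1)$-dimensional intersections of two closed cells, or of a closed cell with a boundary facet of $\mathcal P$, and let $x_F$ be their centroids. Both $d_{TF}$ and $|c_{TF}|$ are comparable to $\varepsilon$, with constants depending only on $\rho$ and $d$.
\end{proof}

\begin{theorem}[Optimality of the trace inequality]\label{th:limits}
Let $K$ and $A$ be constant tensors. Scheme (N), built from $K$, converges to $A$ on some sequence of meshes satisfying \eqref{theta} if and only if $\tr(KA^{-1})\le d$.
\end{theorem}

\begin{remark}[Sign of the error]
By the arithmetic-geometric mean inequality, any limit $A\ne K$ of (N) has $\det A>\det K$. The discretisation of the Laplacian can converge to $\alpha I$ for any $\alpha\ge1$, and for no $\alpha<1$. For (R), Theorem \ref{th:R} gives the opposite restriction $\alpha\le1$.
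\end{remark}

\begin{proof}
Necessity is part of Theorem \ref{th:main}. We prove sufficiency.
\medskip\\
(i) \emph{Equality in the trace.} Let $A'$ be a tensor field that is constant on each simplex of a triangulation $\mathcal P$, with $\tr(KA'^{-1})=d$. On each simplex, $M:=A'^{-1/2}KA'^{-1/2}$ has trace $d$. There is thus an orthonormal basis $(o_i)$ with $Mo_i\cdot o_i=1$ for all $i$: choose one such unit vector, and repeat in its orthogonal complement. Apply Lemma \ref{lem:patch} with the matrices $E_P$ whose columns are $A'^{1/2}o_i$.

The normals of a regular cell are parallel to the vectors $A'^{-1/2}o_i$. Hence $c_{TF}$ is parallel to $A'n_{TF}$, and $Kn_{TF}\cdot n_{TF}=A'n_{TF}\cdot n_{TF}$. It follows that $t_{TF}c_{TF}=|F|A'n_{TF}$. For $\phi\in\Test$, the entries of $D_hI_h\phi-S_h(A'\nabla\phi)$ are then $\mathcal O(hd_{TF})$ in regular cells and $\mathcal O(d_{TF})$ in the others. Its norm tends to $0$, and the scheme converges to $A'$ by Proposition \ref{prop:strang}.
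\medskip\\
(ii) \emph{Strict inequality.} Write $K=LL^{\mathsf T}$ and $A=L\diag(\alpha_1,\ldots,\alpha_d)L^{\mathsf T}$. Set $s:=\sum_{j\ge2}\alpha_j^{-1}$ and $\beta:=(d-\alpha_1^{-1})/s$. The assumption $\tr(KA^{-1})<d$ gives $1<\beta<d/s$. Pick $\lambda_+\in(\beta,d/s)$, set $\lambda_-:=(\lambda_+-\beta)/(\lambda_+-1)\in(0,1)$, and define
\[
A_\pm:=L\diag\Big(\frac1{d-s\lambda_\pm},\frac{\alpha_2}{\lambda_\pm},\ldots,\frac{\alpha_d}{\lambda_\pm}\Big)L^{\mathsf T}.
\]
Then $\tr(KA_\pm^{-1})=d$. Choose the proportions of the two phases so that the mean of $\lambda$ is $\beta$. The mean of $1/\lambda$ is then $(\lambda_++\lambda_--\beta)/(\lambda_+\lambda_-)=1$.

Let $A_m$ take the values $A_\pm$, in these proportions, in layers that depend on $(L^{-1}x)_1$ with period $1/m$. By the lamination formula \cite{MT,JKO}, the solutions $u_{A_m}(f)$ converge in $L^2(\Omega)$, and the limit tensor is obtained by taking the harmonic mean of the first diagonal entry and the arithmetic means of the others. This limit tensor is $A$.

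Each $A_m$ is an $L^1$ limit of fields $A'$ with values in $\{A_+,A_-\}$ that are piecewise constant on uniformly shape-regular triangulations. The corresponding solutions $u_{A'}(f)$ converge to $u_{A_m}(f)$. Step (i) applies to all these fields with the same $\theta$. A diagonal extraction over a countable dense set of sources concludes the proof, since the discrete solution operators are uniformly bounded.
\end{proof}

\subsubsection{Existence of orthogonal meshes}

\begin{theorem}[Asymptotic and exact orthogonality]\label{th:exist}\leavevmode
\begin{enumerate}[(a)]
\item For every tensor field $K$, there is a sequence of meshes of convex cells that satisfies \eqref{theta} and $\delta_h\to0$.
\item Let $\Omega=(-1,1)^3$, and let $K$ be equal to a constant tensor $K_1$ in $\{x_1>0,\,x_2>0\}$ and to a constant tensor $K_2$ elsewhere. If $M:=K_2^{-1}K_1$ satisfies $M_{31}M_{32}<0$, then no mesh whose cells each lie in one material is $K$-orthogonal.
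\end{enumerate}
\end{theorem}

\begin{remark}[The obstruction persists near the Laplacian]
The condition in (b) is open. It holds for $K_2=I$ and $K_1$ with unit diagonal, $(K_1)_{12}=0$ and $(K_1)_{13}=-(K_1)_{23}\neq0$ arbitrarily small. For such media, error estimates that assume a compliant $K$-orthogonal mesh apply to no mesh at all, whereas Theorem \ref{th:main} still applies.
\end{remark}

\begin{proof}
(i) \emph{Proof of (a).} Take uniformly shape-regular triangulations $\mathcal P_m$ with size tending to $0$. Let $K^m$ be equal to the mean of $K$ on each simplex, and apply Lemma \ref{lem:patch} with $E_P=(K^m_{|P})^{1/2}$. In a regular cell, $c_{TF}$ is parallel to $K^mn_{TF}$, so that $|c_{TF}-\ell_{TF}|\lesssim d_{TF}|K_T-K^m|$. The choice $y=I_hx$ in \eqref{delta} gives $\limsup_{h\to0}\delta_h\lesssim\|K-K^m\|$. A diagonal extraction concludes.
\medskip\\
(ii) \emph{Proof of (b).} Assume that such a mesh exists. Then $K_T^{-1}c_{TF}$ is a positive multiple of $n_{TF}$ for all $T$ and $F\in\FT$. Choose a point of the $x_3$-axis that lies in no face plane, other than those containing the axis. Around the axis and close to this point, draw a small horizontal circle that avoids the edges of the mesh. It crosses only faces whose planes contain the axis. At the polar angle $\varphi$, the normal to the crossed face is therefore $\pm\tau(\varphi)$, with $\tau(\varphi):=(-\sin\varphi,\cos\varphi,0)$.

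If the circle, run counterclockwise, enters a cell $T$ through $F_-$ at the angle $\varphi_-$ and leaves it through $F_+$ at the angle $\varphi_+$, then
\begin{equation}\label{chain}
K_T^{-1}(x_{F_+}-x_{F_-})=K_T^{-1}(c_{TF_+}-c_{TF_-})\in\Real_{>0}\,\tau(\varphi_+)+\Real_{>0}\,\tau(\varphi_-).
\end{equation}
The material changes at $\varphi=0$ and $\varphi=\pi/2$, so the circle crosses faces $F$ and $F'$ there. Set $v:=x_{F'}-x_F$. Summing \eqref{chain} from $0$ to $\pi/2$ gives $K_1^{-1}v=\beta e_2-\alpha e_1$ with $\alpha,\beta>0$. Summing it from $\pi/2$ to $2\pi$ gives $K_2^{-1}v\cdot e_3=0$. Hence $\beta M_{32}-\alpha M_{31}=0$, which contradicts $M_{31}M_{32}<0$.
\end{proof}

\section{Conclusion}\label{sec:concl}

For a calibrated symmetric scheme, the consistency required by the third Strang lemma is necessary for convergence, even in the weakest sense. The two-point formulas (N) and (R) are calibrated on every mesh, and their convergence is therefore decided by an explicit defect of orthogonality. For (N) and Lipschitz tensors, this defect is also the size of the flux error. Formula (L) is not covered, and Example \ref{ex:L} shows that it cannot be.

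The same trace identities give the sign of the error and show that a mesh can serve only few tensors. Orthogonality in mean square can always be achieved, while exact orthogonality may be impossible in dimension three.

The analysis assumes planar faces and the angle condition \eqref{theta}. We have not obtained a sharp rate for discontinuous tensors, nor determined whether the inequality $\tr A\le\tr K$ describes all the limits of (R).

\end{document}
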